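# Non-convergence of Fixed-Rate Exp3 Selection for Monte Carlo Tree Search in Simultaneous Move Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo Tree Search for simultaneous move games (SM-MCTS) runs a separate bandit algorithm for each player in each state and updates it with the outcome of the current simulation. A standard choice is Exp3 with a fixed exploration parameter $\gamma$. Kovařík and Lisý hypothesized, with experimental support, that this algorithm has unbiased payoff observations and therefore approaches an $O(\gamma)$-Nash equilibrium. We disprove both statements. We give a single zero-sum win/loss game, with at most two actions per player in each state and at most four decisions per play, in which the exploitability of the output exceeds $1/36$ infinitely often with probability one. This holds for every $\gamma\in(0,1)$ and every constant learning rate, even after exploration is removed. The cause is a resonance between the learners at the root and those in a matching pennies subgame.

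**Keywords:** Monte Carlo Tree Search, Exp3, Simultaneous Moves, Nash Equilibrium, Unbiased Payoff Observations

## 1 Introduction

Monte Carlo Tree Search reduces planning in a large game to many small bandit problems. When the players move simultaneously, optimal play may require randomization, and selection by UCB can miss the equilibrium even in a one-stage game (Shafiei et al., 2009). A common remedy is to select actions by Exp3 (Auer et al., 2002; Teytaud and Flory, 2011). In a zero-sum matrix game, two copies of Exp3 with exploration parameter $\gamma$ approach an $O(\gamma)$-equilibrium. It is natural to expect this guarantee to propagate up a game tree.

Lisý et al. (2013) and Kovařík and Lisý (2015) obtain such guarantees for modified algorithms, which update the bandits with averages of past outcomes. For the unmodified algorithm, Kovařík and Lisý show that Hannan consistency alone is not enough. Their counterexample uses selection functions designed to cooperate on a prescribed pattern of moves. They then identify a sufficient condition for convergence, *unbiased payoff observations* (UPO), and hypothesize that Exp3 satisfies it. The hypothesis is repeated in the revised version of their paper (Kovařík and Lisý, 2018). It is the missing step between their theory and the algorithm used in practice.

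We show that the hypothesis is false, and that the convergence it was meant to establish fails as well.

Several earlier ideas enter the proof. Continuous-time exponential weights preserves volume in the space of score differences (Mertikopoulos et al., 2018). Gradient descent with a fixed step in matching pennies cycles with a period of order $\sqrt t$ (Bailey and Piliouras, 2019). Fiez et al. (2021) show that time averages of deterministic no-regret dynamics can miss the equilibrium when payoffs follow an externally chosen periodic schedule. In our example the game is fixed, and the oscillation is produced by the algorithm itself. Its period and phase are random, and we must show that the sampled process keeps returning to the harmful regime.

### 1.1 Contributions

We construct one game in which SM-MCTS with Exp3 fails almost surely, for all values of its parameters (Theorem 2). One root action is never used in equilibrium, yet it is the most frequently played action at arbitrarily late iterations. The resulting exploitability does not vanish as $\gamma\to0$. We also give an explicit lower bound on the bias of the payoff observations.

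The proof finds two conserved quantities of the mean dynamics. One describes a stable region in which the root learners are locked to the oscillation of a subgame. The other prevents the scores from escaping to a much larger scale. To show that sampling noise carries the process into the stable region, we adapt the method of Nash (1958) for parabolic equations to a comparison process. We then transfer the conclusion to Exp3 by a generalized coupling (see Butkovsky et al., 2020).

### 1.2 Article outline

Section 2 recalls the algorithm and the UPO property. Section 3 presents the game and the main theorem. Section 4 constructs the conserved quantities, and Section 5 uses them to prove the theorem. Section 6 discusses the scope of the result. The longer probabilistic proofs are in the appendix.

## 2 Background

### 2.1 Simultaneous move games

A game is a finite tree of decision states, chance states and leaves. In a decision state both players choose an action at once, and one of them may have only a single action. The current state is always known to both. A leaf pays $r\in[0,1]$ to player 1 and $1-r$ to player 2, as in Kovařík and Lisý (2018).

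We write $u$ for the expected payoff of player 1, $v$ for the value of the game, and $br$ for a best response. The *exploitability* of a strategy of player 2 is
$$\mathrm{expl}_2(\sigma_2)=u(br,\sigma_2)-v.$$
In an $\epsilon$-Nash equilibrium it is at most $2\epsilon$.

### 2.2 Simultaneous move Monte Carlo Tree Search

SM-MCTS keeps one bandit algorithm for each player in each stored decision state. An iteration descends from the root, using the actions these algorithms select. The resulting payoff is then passed to every bandit algorithm on the path. A state reached for the first time is stored and evaluated by a rollout.

The output after $n$ iterations consists of either the *empirical frequencies* of actions in each state, or the *average strategy*, which averages the distributions used there. *Removing exploration* means subtracting the uniform component from the average strategy and renormalizing.

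### 2.3 Exp3

Exp3 with $k$ actions, exploration parameter $\gamma$ and learning rate $\eta$ keeps scores $G_1,\dots,G_k$, initially zero. It plays action $i$ with probability
$$(1-\gamma)\frac{e^{\eta G_i}}{\sum_je^{\eta G_j}}+\frac\gamma k .$$
The score of the chosen action then increases by the received payoff divided by this probability. The standard choice is $\eta=\gamma/k$. We allow any constant $\eta>0$.

Throughout, $g=\gamma/2$ and $b=1-\gamma$. With two actions and score difference $z=G_1-G_2$, the first action has probability
$$\pi(z)=\tfrac12+\tfrac b2\tanh(\eta z/2)\in(g,1-g).$$

### 2.4 Unbiased payoff observations

Fix a state and a joint action $(i,j)$. Let $s(k)$ be the payoff at the $k$-th use of $(i,j)$. Let $w(k)$ be the number of times player 2 chose $j$ after the previous use of $(i,j)$, up to and including this one. Set
$$\bar s(k)=\frac1k\sum_{l\le k}s(l),\qquad \tilde s(k)=\frac{\sum_{l\le k}w(l)s(l)}{\sum_{l\le k}w(l)} .$$
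A selection function is *$\epsilon$-UPO* if $\limsup_k|\tilde s(k)-\bar s(k)|\le\epsilon$ almost surely, for every game, state and joint action (Kovařík and Lisý, 2015).

## 3 Counterexample for SM-MCTS with Exp3

### 3.1 The game and the main theorem

**Definition 1 (The game $G$).** Let $T_0^+$ and $T_0^-$ be leaves with payoffs 1 and 0. For $k\ge1$, the game $T_k^+$ lets player 1 choose between copies of $T_{k-1}^+$ and $T_{k-1}^-$. The game $T_k^-$ gives the same choice to player 2. The chance states $\Lambda$ and $\Lambda'$ lead to these games with the following probabilities.

| | $T_0^+$ | $T_0^-$ | $T_1^-$ | $T_2^+$ | $T_3^-$ |
|---|---|---|---|---|---|
| $\Lambda$ | 1/3 | 1/3 | 1/9 | 1/9 | 1/9 |
| $\Lambda'$ | 1/3 | 1/3 | 0 | 1/9 | 2/9 |

Let $J$ be matching pennies, with payoff 1 if the two actions agree and 0 otherwise. At the root of $G$, each player chooses In or Out. Play continues as follows, with player 1 choosing the row and each entry a separate subtree.

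| | In | Out |
|---|---|---|
| **In** | $J$ | $\Lambda$ |
| **Out** | $\Lambda$ | $\Lambda'$ |

The games $T_k^+$ and $T_k^-$ have values 1 and 0, so $\Lambda$ and $\Lambda'$ have value $4/9$. Since $J$ has value $1/2$, the value of $G$ is $4/9$. A strategy of player 2 that chooses In with probability $y$ has exploitability at least $y/18$, because player 1 can choose In and continue optimally.

**Theorem 2.** *Let $\gamma\in(0,1)$ and $\eta>0$, and run SM-MCTS with Exp3 on $G$. The following statements hold almost surely.*

1. *The frequency $\hat y(n)$ with which player 2 has chosen In satisfies*
$$\limsup_{n\to\infty}\hat y(n)\ge\frac12+\frac{\gamma(1-\gamma)}4 .$$
2. *The output of player 2 satisfies $\limsup_n\mathrm{expl}_2>1/36$. This is true for the empirical frequencies, for the average strategy, and after removing exploration.*
3. *For the joint action (In, In) at the root,*
$$\limsup_{k\to\infty}|\tilde s(k)-\bar s(k)|\ge\frac{(1-\gamma)^3}{18(1+\gamma)} .$$

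**Corollary 3.** *For every choice of $\gamma$ and $\eta$, the probability that the output eventually remains a $\frac1{72}$-equilibrium of $G$ is zero. Moreover, Exp3 is not $\epsilon(\gamma)$-UPO for any function with $\epsilon(\gamma)\to0$ as $\gamma\to0$.*

The mechanism is easiest to see for small $\gamma$. The learners in $J$ cycle, so $J$ returns long runs of mostly ones followed by long runs of mostly zeros. Late in a run of ones, player 2 switches to Out. Late in a run of zeros, player 1 does.

While one player is Out, $J$ is visited only through exploration and its cycle slows down. These slow periods take up almost all iterations, and during them $J$ pays about $4/9$ on average. Both players therefore see $J$ as equivalent to the lotteries, and they keep taking turns to play In.

### 3.2 The score process

We use $c,C$ for positive constants. They may depend on $\gamma$, $\eta$ and other fixed parameters, but never on time, the state, or the scale $R$ introduced below. The norm $|\cdot|$ of a vector is the $\ell^1$ norm.

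The lotteries serve only to produce the following two means.

**Lemma 4.** *It suffices to prove Theorem 2, from arbitrary initial scores at the root and at $J$, when $\Lambda$ and $\Lambda'$ are replaced by independent Bernoulli payoffs with respective means*
$$m=\frac12-\frac{b-b^2+b^3}{18},\qquad m'=\frac12+\frac{b^2-2b^3}{18}.$$

The proof is in Appendix A.1. From now on we work with this reduced process.

Let $z=(z_1,z_2)$ be the score differences (In minus Out) at the root, and let $\zeta=(\zeta_1,\zeta_2)$ be the score differences at $J$. Put
$$x=\pi(z_1),\qquad y=\pi(z_2),\qquad o_1=\frac{1-x}x,\qquad o_2=\frac{1-y}y .$$
We embed the algorithm in continuous time by performing iterations at rate $1/(xy)$. The events are listed in Table 1. Visits to $J$ occur at rate one, so $\zeta$ is a Markov process on its own.

| Event | Rate | Effect |
|---|---|---|
| visit to $J$ | $1$ | $\zeta$ is updated; $z_1$ gains $1/x$ if $r=1$, and $z_2$ gains $1/y$ if $r=0$ |
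| up-move 1: (In, Out), $r=1$ | $m\,o_2$ | $z_1$ gains $1/x$ |
| down-move 1: (Out, any), $r=1$ | $o_1(m+m'o_2)$ | $z_1$ loses $1/(1-x)$ |
| up-move 2: (Out, In), $r=0$ | $(1-m)\,o_1$ | $z_2$ gains $1/y$ |
| down-move 2: (any, Out), $r=0$ | $o_2(1-m+(1-m')o_1)$ | $z_2$ loses $1/(1-y)$ |

*Table 1: SM-MCTS on $G$ in continuous time.*

For a jump process $V$, let $\mathcal LV$ be its *drift*, the sum of its possible jumps weighted by their rates. We use the notation of Table 2.

| Symbol | Meaning |
|---|---|
| $\nu$ | $b^2/18$ |
| $U(v)$, $U'(v)$ | $\max(v,-3v)$ and its derivative, with $U'(0)=-3$ |
| $X_i$ | $(1-g)z_i$ if $z_i>0$, and $gz_i$ otherwise |
| $\theta$ | the sign of $\zeta_1\zeta_2$, taken as $+1$ at zero |
| $\tilde\theta$ | $\tanh(\eta\zeta_1/2)\tanh(\eta\zeta_2/2)$ |
| $A$, $S$ | $\frac b4(\lvert\zeta_1\rvert+\lvert\zeta_2\rvert)$ and $\frac b4(\lvert\zeta_1\rvert-\lvert\zeta_2\rvert)$ |
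| $\omega(v)$, $\ell(W)$ | $e^{-\eta\lvert v\rvert}$ and $\omega(W_1)+\omega(W_2)$ |

*Table 2: Notation used in the proofs.*

A visit to $J$ pays 1 with probability $\frac12+9\nu\tilde\theta$. Put $\hat U_i=[\frac12-m+(m-m')o_i]/\nu$. Then
$$
\begin{aligned}
x\,\mathcal Lz_1&=\nu(\hat U_2+9\tilde\theta),& \mathcal L\zeta_1&=b\tanh(\eta\zeta_2/2),\\
y\,\mathcal Lz_2&=-\nu(\hat U_1+9\tilde\theta),& \mathcal L\zeta_2&=-b\tanh(\eta\zeta_1/2).
\end{aligned}\tag{1}
$$

We have $m-m'=-b(1-b^2)/18$. The limits of $o_i$ as $z_i\to+\infty$ and $z_i\to-\infty$ are $\frac{1-b}{1+b}$ and $\frac{1+b}{1-b}$. Substituting them gives $\hat U_i=1$ and $\hat U_i=-3$. Hence $\hat U_i\in[-3,1]$ and $\hat U_i=U'(X_i)+O(\omega(X_i))$.

Up to an error $O(\omega(X_i))$, a gain in $z_i$ increases $X_i$ by 1, and a loss decreases it by $1/o_i$. Therefore
$$\mathcal LX_1=\nu(\hat U_2+9\tilde\theta)+O(\omega(X_1)),\qquad \mathcal LX_2=-\nu(\hat U_1+9\tilde\theta)+O(\omega(X_2)).\tag{2}$$
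Up to $O(\ell(X)+\ell(\zeta))$, the drift of $(X,\zeta)$ is thus the velocity of the *limit flow*
$$
\begin{aligned}
\dot Z_1&=\nu(U'(Z_2)+9\theta),&\dot\zeta_1&=b\,\mathrm{sgn}\,\zeta_2,\\
\dot Z_2&=-\nu(U'(Z_1)+9\theta),&\dot\zeta_2&=-b\,\mathrm{sgn}\,\zeta_1.
\end{aligned}\tag{3}
$$
Along this flow $A$ is constant and $\dot S=9\nu\theta$, so $S$ is a triangular wave between $-A$ and $A$. For the random process, $\mathcal LA=O(\ell(\zeta))$ and $\mathcal LS=9\nu\theta+O(\ell(\zeta))$. Consequently, up to $O(\ell(X)+\ell(\zeta))$,
$$\mathcal L(X_1-S)=\nu U'(X_2),\qquad \mathcal L(X_2+S)=-\nu U'(X_1).\tag{4}$$

## 4 Conserved quantities of the limit flow

In this section we rescale time so that $\nu=1$.

### 4.1 The resonant region

Write $v^-=\max(-v,0)$ and define
$$p=-Z_1+\frac{9+\theta}9(A+S)-\frac{4\theta}{9+\theta}Z_2^-,\qquad q=-Z_2+\frac{9+\theta}9(A-S)-\frac{4\theta}{9+\theta}Z_1^- .$$
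With $\tilde p=p-\frac{40}{81}A$ and $\tilde q=q-\frac{40}{81}A$, let
$$Q(Z,\zeta)=\tilde p^2+\tfrac9{10}\theta\,\tilde p\tilde q+\tilde q^2 .$$
We call $\{Q<A^2/16\}$ the *island*, and $\{Q\le A^2/2000\}$ its *core*.

**Lemma 5.**

1. *In the island, $Z_1$ and $Z_2$ are not both nonpositive, and $|Z|\le CA$.*
2. *The island is open. On it, $Q$ is continuous, quadratic in each orthant, and constant along (3).*
3. *For fixed $\zeta$, the function $\sqrt Q$ is $C$-Lipschitz in $Z$, and the core has area at least $cA^2$.*

**Proof.** The map $Z\mapsto(p,q)$ is minus the identity plus a $\frac12$-Lipschitz map, so it is a bi-Lipschitz bijection of the plane. This gives part 3 and the bound on $|Z|$.

Since $Q\ge0.55(\tilde p^2+\tilde q^2)$, in the island we have $|\tilde p|,|\tilde q|<0.34A$. Hence $0<p,q<8A/9$. If both $Z_i$ were nonpositive, the definitions would give $p+q\ge16A/9$. This proves part 1.

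Within an orthant, (3) reads
$$\dot Z_1=\theta(9+\theta)-4\cdot\mathbb I[Z_2<0],\qquad \dot Z_2=-\theta(9+\theta)+4\cdot\mathbb I[Z_1<0].$$
At most one indicator is nonzero, and substitution gives $\dot p=\dot q=0$.

It remains to compare the two formulas for $Q$ where $\theta$ changes, that is, at $S=\pm A$. Denote by subscripts $\pm$ the values for $\theta=\pm1$, and suppose that either value of $Q$ is below $A^2/16$.

Let $S=A$. If $Z_1\le0$, then $Z_2>0$ and $p\ge16A/9$, which is impossible. So $Z_1>0$ and $q_+=q_-=-Z_2>0$. It follows that
$$p_--p_+=-\tfrac49A+\tfrac9{10}q=\tfrac9{10}\tilde q .$$
Substituting $\tilde p_-=\tilde p_++\frac9{10}\tilde q$ gives $Q_-=Q_+$. The case $S=-A$ is the same with $p$ and $q$ exchanged. ∎

### 4.2 A conserved quantity at infinity

An oscillating force usually makes the energy of a system wander to ever larger values, an effect known as Fermi acceleration (Ulam, 1961). Here it could carry the root scores away from the island for good. The next lemma excludes this. It uses the fact that the slope 9 of $S$ is an odd multiple of both slopes of $U$, which is why we chose $m$ and $m'$ as we did.

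**Lemma 6.** *There is a continuous function $\psi(Z,\zeta)$, linear on each of finitely many polyhedral cones that subdivide the orthants of $\mathbb R^4$, such that:*

1. *$\psi\ge A$ and $c(|Z|+|\zeta|)\le\psi\le C(|Z|+|\zeta|)$;*
2. *in each cone, the derivative of $\psi$ along (3) is zero;*
3. *each hyperplane bounding a cone is either $\{\zeta_i=0\}$ or has an equation with a nonzero coefficient on $Z_1$ or $Z_2$.*

**Proof.** Put $w_1=Z_1-S$, $w_2=Z_2+S$ and $H=U(w_1)+U(w_2)$. Then
$$\dot w_1=U'(w_2-S),\qquad \dot w_2=-U'(w_1+S).$$
Let $S(\tau)$, $\tau\in\mathbb R$, be the triangular wave determined by the current $\zeta$. For $a\in\{\pm1,\pm3\}$ define
$$\Theta_a(w;S)=a\int_0^\infty\big[U'(w+a\tau)-U'(w+a\tau+S(\tau))\big]\,d\tau .$$
The integrand vanishes when $|w+a\tau|>A$, so $|\Theta_a|\le8A$.

**Step 1: $\Theta_a(w;S)=0$ for $|w|\ge A$.** We first show that the corresponding integral over all of $\mathbb R$ is zero. By time reversal we may take $a>0$. Let $j=9/a$, and let $P$ be the period of $S$.

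In each period, $a\tau+S(\tau)$ rises at speed $(j+1)a$ through a height $\frac{j+1}2aP$, and falls at speed $(j-1)a$ through a height $\frac{j-1}2aP$. Successive periods are shifted by $aP$. Since $j$ is odd, almost every level is crossed upward exactly $\frac{j+1}2$ times and downward exactly $\frac{j-1}2$ times. The time spent per unit of height is therefore $\frac1{2a}+\frac1{2a}=\frac1a$, the same as for the function $a\tau$.

As $U'$ is a step function, the integral over $\mathbb R$ does not depend on $w$. Shift time so that $S$ is odd, and take $w=0$. The integrand is then odd, and the integral is zero.

Now let $|w|\ge A$. If $aw>0$, the integrand vanishes for $\tau>0$. If $aw<0$, it vanishes for $\tau<0$. In both cases $\Theta_a=0$.

**Step 2: conservation.** Outside the square $\{|w_1|,|w_2|\le A\}$, set
$$I=H+\Theta_{U'(w_2)}(w_1;S)+\Theta_{-U'(w_1)}(w_2;-S).$$
Suppose that $|w_2|>A$. The last term vanishes by Step 1, and $w_1$ moves at the constant velocity $a=U'(w_2)$. We have $\dot H=a[U'(w_1)-U'(w_1+S)]$, which is minus the derivative of $\Theta_a(w_1;S)$. So $\dot I=0$. The case $|w_1|>A$ is symmetric.

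On the boundary of the square, $I\le6A+8A$. We define $\psi=15A$ on the square and $\psi=\max(I,15A)$ outside it. Part 2 follows. Part 1 follows from $|I-H|\le8A$ and $H\ge|w_1|+|w_2|$.

**Step 3: regularity.** The function $\Theta_a$ is continuous in $(w,\zeta)$ by dominated convergence. For $|w|\le A$, only the first ten monotone pieces of $S$ contribute to it. On each piece, $w+a\tau+S(\tau)$ has the nonzero slope $a\pm9$, so the integral is a linear combination of values of $U$ at the endpoints.

In each quadrant of $\zeta$, these endpoints are linear forms in $(w,\zeta)$ with coefficient 1 on $w$. Finally, $\partial I/\partial w_i=U'(w_i)\ne0$ when $|w_i|>A$. Hence the boundary $I=15A$ also satisfies part 3. ∎

## 5 Recurrence of the resonance

We know nothing about the flow between the island and the region where $\psi>15A$, and it may be chaotic there. To cross this zone we rely on preservation of area. The use of conserved quantities to control diffusion in a strong incompressible flow is familiar from fluid mixing (see Constantin et al., 2008).

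### 5.1 Basic estimates

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, conditional on the past at the stopping time $\sigma$ under consideration. The next two lemmas are proved in Appendix A.2.

**Lemma 7.** *For every stopping time $\sigma$ and all $T,p\ge1$,*
$$\Big\|\int_\sigma^{\sigma+T}\big(\ell(\zeta)+\ell(X)\big)\,dt\Big\|_p\le C_p\sqrt T .$$

**Lemma 8.** *There are $c_1,C_1>0$ with the following property. For every stopping time $\sigma$ and every $T\ge C_1$, with conditional probability at least $c_1$,*
$$A_{\sigma+T}\ge A_\sigma+c_1\sqrt T\qquad\text{and}\qquad\inf_{t\le T}A_{\sigma+t}\ge A_\sigma-C_1\sqrt T .$$

Lemma 7 implies that the process is slow to leave the island.

**Lemma 9.** *There is $c_2>0$ such that, if $A_0$ is large and $Q(X_0,\zeta_0)\le A_0^2/1000$, then with probability at least $1/2$ the process $(X,\zeta)$ stays in the island during $[0,c_2A_0^2]$.*

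**Proof.** Stop when $|A-A_0|\ge A_0/2$ or $Q\ge A_0^2/200$. Before that time $Q\le A^2/50$. By Lemma 5, $Q$ has jumps of size $O(A_0)$ and drift $O(1+A_0\ell(X)+A_0\ell(\zeta))$. For the stopped process, Lemma 7 and Doob's inequality give
$$\mathbf E\sup_{t\le T}|Q_t-Q_0|\le C(T+A_0\sqrt T),\qquad \mathbf E\sup_{t\le T}|A_t-A_0|\le C\sqrt T .$$
Take $T=c_2A_0^2$ with $c_2$ small, and apply Markov's inequality. ∎

### 5.2 Reaching the island

Near the axes, the jumps of $X$ do not preserve area. We therefore introduce a process for which they do.

**Definition 10 (Comparison process).** Let $\bar o(v)=g/(1-g)$ for $v>0$ and $\bar o(v)=(1-g)/g$ for $v\le0$. Let $\phi(v)=\bar o(v)v$. Given $R\ge1$, the process $Y$ starts uniformly in the square of side $\sqrt R$ centered at $X_0$. It has the events of Table 1, with $\bar o(Y_i)$ in place of $o_i$ and with the same visits to $J$. Its jumps are as follows.

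- Where $z_i$ would gain, $Y_i$ increases by exactly 1.
- Where $z_i$ would lose, $Y_i$ is replaced by $\phi^{-1}(\phi(Y_i)-1)$.
- In addition, at rate $1/R$, the point $Y$ is resampled uniformly in the unit square of the integer grid that contains it.

**Proposition 11.** *For every $K\ge1$ there are $\varepsilon,c>0$ such that the following holds whenever $R=\psi(X_0,\zeta_0)$ is large enough. There is a deterministic $t\in[R^2,2R^2]$ for which, with probability at least $c$,*
$$|Y|+|\zeta|\ge\varepsilon R\ \text{ on }[0,t],\qquad A_t\ge KR,\qquad (Y_t,\zeta_t)\text{ is in the core}.$$

The proof is in Appendix A.3. The function $\psi$ keeps much of the mass of $Y$ within distance $O(R)$ of the origin. If the core stayed almost empty, the logarithm of the density of $Y$ would have a large gradient. A bounded entropy functional would then increase by more than its range.

**Proposition 12.** *For all $\varepsilon,c>0$ there is $c'>0$ such that the following holds for all large $R$, all $t\le2R^2$ and all closed $E\subseteq\mathbb R^4$. If*
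$$\mathbf P\big[|Y|+|\zeta|\ge\varepsilon R\text{ on }[0,t],\ (Y_t,\zeta_t)\in E\big]\ge c,$$
*then, with probability at least $c'$, there is a point $Z$ with $(Z,\zeta_t)\in E$ and $|X_t-Z|\le R^{3/4}$.*

The proof is in Appendix A.4. We steer $X$ so that it follows $Y$, by changing its rates by amounts that are typically of order $1/R$. Over a time of order $R^2$, this costs only a bounded amount of relative entropy.

**Corollary 13.** *For every $L>1$, almost surely there are arbitrarily large $t$ such that $(X,\zeta)$ stays in the island throughout $[t/L,t]$.*

**Proof.** Condition on the past at a large time $t_0$. By Lemma 8, with probability at least $c_1$ we have
$$R:=\psi(X_{2t_0},\zeta_{2t_0})\ge c_1\sqrt{t_0}.$$
Apply Propositions 11 and 12 from time $2t_0$, together with Lemma 5(3). With probability bounded below in terms of $K$, we have $A\ge KR$ and $Q(X,\zeta)\le A^2/1000$ at a time $t_1\le(2+2c_1^{-2})R^2$.

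By Lemma 9, with probability at least $1/2$ the process then stays in the island for a further time $c_2K^2R^2$. We choose $K$, depending on $L$, so that this exceeds $Lt_1$.

Fix $N$, and consider the event that some $t\ge N$ has the required property. We have shown that its conditional probability at every large time $t_0$ is bounded below by a positive constant. By Lévy's zero-one law, it has probability one. ∎

### 5.3 The proof of Theorem 2

By Lemma 7 and the Borel–Cantelli lemma along dyadic times, $\int_0^t(\ell(X)+\ell(\zeta))=o(t)$ almost surely. Every process with bounded jumps and bounded rates differs from the integral of its drift by $o(t)$. In particular, $A_t=o(t)$.

By Corollary 13, there are times $t_k\to\infty$ such that the process is in the island throughout $[t_k/k,t_k]$. All limits below are taken along this sequence. By Lemma 5(1), $X$ and $z$ are $o(t)$ at these times, and the fraction of time with both $X_i\le0$ tends to zero.

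Integrating (4) gives $\int_0^tU'(X_i)=o(t)$. So each $X_i$ is nonpositive for a fraction $1/4$ of the time. Asymptotically, the pair $(x,y)$ therefore equals
$$(g,1-g),\qquad(1-g,g),\qquad(1-g,1-g)$$
for fractions $\frac14$, $\frac14$ and $\frac12$ of the time.

Iterations occur at rate $1/(xy)$, and those in which player 2 chooses In occur at rate $1/x$. We have
$$\frac1t\int_0^t\frac1{xy}\to\frac1{2g(1-g)^2},\qquad\frac1t\int_0^t\frac1x\to\frac{1+2g}{4g(1-g)} .\tag{5}$$
The ratio of the second limit to the first is $(1+2g)(1-g)/2=\frac12+\frac{\gamma(1-\gamma)}4$. This proves part 1.

The average strategy has the same limit at the root, by the strong law for martingales. Removing exploration maps $\hat y$ to $(\hat y-g)/(1-2g)$, whose limit also exceeds $1/2$. Part 2 follows from the bound $\mathrm{expl}_2\ge y/18$ in Section 3.1.

For part 3, the identity $9\nu\int_0^t\tilde\theta=S_t+o(t)=o(t)$ gives $\bar s\to1/2$. The weight $w(l)$ is determined before $s(l)$ is drawn and has geometric tails, and $\zeta$ is constant between visits to $J$. By the strong law for martingales, the sums over visits up to time $t$ satisfy
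$$\sum_l w(l)=\int_0^t\frac1x+o(t),\qquad\sum_l w(l)s(l)=\int_0^t\frac{\frac12+9\nu\tilde\theta}x+o(t).$$
Since $z_1=o(t)$, equation (1) gives
$$\frac1t\int_0^t\frac{9\nu\tilde\theta}x=-\frac\nu t\int_0^t\frac{U'(X_2)}x+o(1)\ \to\ -\nu\Big(\frac1{4g}-\frac1{4(1-g)}\Big)=-\frac{\nu b}{4g(1-g)} .$$
Dividing by the second limit in (5), we obtain
$$\tilde s-\bar s\to-\frac{\nu b}{1+\gamma}=-\frac{(1-\gamma)^3}{18(1+\gamma)}.\qquad∎$$

## 6 Conclusion

The guarantee that Exp3 enjoys in matrix games does not extend to game trees when raw simulation outcomes are backed up. No fixed choice of exploration and learning rate avoids the failure, and removing exploration does not repair it. The harmful synchronization that Kovařík and Lisý built into artificial selection functions arises in Exp3 on its own.

The theorem concerns the limit superior of the exploitability. Our bounds on the probability of entering the island are very small, so the result is consistent with the good behavior seen in experiments. The game is also tuned: Lemma 6 uses an exact arithmetic relation between the payoffs. This leaves the following question.

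**Problem 14.** Fix a game tree and $\gamma$. Does SM-MCTS with Exp3 almost surely approach the set of $O(\gamma)$-equilibria for Lebesgue-almost every assignment of payoffs to the leaves?

## Appendix A. Proofs

### A.1 Reduction to Bernoulli payoffs

**Proof of Lemma 4.** We claim that the conditional probability of payoff 1 at the $n$-th visit of $T_k^\pm$ almost surely converges to $(1\pm b^k)/2$, exponentially fast in $n$. This is trivial for $k=0$.

Assume the claim for $k-1$. By exploration, each child of $T_k^\pm$ receives a positive fraction of the visits. The mover's score difference has bounded increments, whose conditional means tend to $b^{k-1}$ in favor of the better child. It therefore grows linearly, and the probability of choosing that child tends to $1-g$ exponentially fast. The claim follows because $1-2g=b$.

Consequently, the conditional means of the payoffs of $\Lambda$ and $\Lambda'$ differ from $m$ and $m'$ by almost surely summable errors. Each subtree changes only when it is visited, so the payoff sequences of the subtrees can be generated independently in advance.

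Each lottery's sequence can be coupled with an i.i.d. Bernoulli sequence so that they differ in finitely many places. Changing finitely many terms preserves the null sets of a nondegenerate Bernoulli product measure. Hence the law of the actual sequences is absolutely continuous with respect to the Bernoulli law, and almost sure statements transfer.

Finally, the root and $J$ are both stored after finitely many iterations. Those iterations affect only the initial scores. ∎

### A.2 Proofs of the basic estimates

Call a random variable *tame* if, for every $p$, its norm $\|\cdot\|_p$ is bounded by a constant. In (F1) and (F3), $V$ is a real process with bounded jumps and bounded total rate.

**(F1)** For $T\ge1$, the martingale part $\hat V$ of $V$ satisfies $\|\sup_{t\le T}|\hat V_{\sigma+t}-\hat V_\sigma|\|_p\le C_p\sqrt T$ (Burkholder, 1973).

**(F2)** Suppose that $\|\sup_{t\le T}|f_t|\|_p\le C_p\sqrt T$ for all $p,T\ge1$. Then $\sup_t(|f_t|-at)$ is tame for each constant $a>0$. This follows from Markov's inequality on dyadic time intervals.

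**(F3)** Suppose that $\mathcal LV\ge c-a_t$ with $a_t\ge0$. Then, for every large enough constant $K_0$,
$$\mathcal L\tanh(V/K_0)\ge c'e^{-2|V|/K_0}-a_t .$$
Indeed, the second-order Taylor term is $O(1/K_0)$ times the first derivative.

In Appendix A.4 we change the rates of the up-moves of $X$ by at most a small constant $\lambda_0$. To cover all cases at once, let $W$ denote $X$, this steered version of $X$, or $Y$ with $R$ large. Each satisfies (2) and (4), with an additional error $O(\lambda_0+1/R)$. For $Y$ we read $\hat U_i=U'(Y_i)$.

**(F4)** There is an increasing bi-Lipschitz function $h$ with $h(0)=0$ such that, for $\vartheta\in\{\pm1\}$ and $V\in\{\vartheta W_1,-\vartheta W_2\}$,
$$\mathcal Lh(V)\ge c-C\big(\ell(\zeta)+|\theta-\vartheta|\big).$$

To prove (F4), note that $|\hat U_i|\le3$ gives
$$\mathcal LV\ge5\nu-C\omega(V)-C(\ell(\zeta)+|\theta-\vartheta|).$$
Also, $V$ jumps upward by at least $g$ at a rate bounded below. Choose $K_1$ so that $C\omega(v)\le\nu$ for $|v|\ge K_1-1$. Let $h'(v)=e^{\mu v}$ on $[-K_1,K_1]$, extended continuously by constants. By convexity,
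$$\mathcal Lh(V)\ge h'(V)\big(\mathcal LV+c\mu\,\mathbb I[|V|\le K_1-1]\big).$$
A large constant $\mu$ gives (F4).

**Proof of Lemma 7.** We prove the lemma with any such $W$ in place of $X$. Let
$$\tilde A=\frac b{2\eta}\sum_{i=1}^2\log\cosh(\eta\zeta_i/2),$$
so that $|\tilde A-A|\le C$. By (1), the first-order terms of $\mathcal L\tilde A$ cancel. Each $\zeta_i$ makes jumps of size between 1 and $1/g$, at a rate bounded below. The second-order terms therefore give $\mathcal L\tilde A\ge c\,\ell(\zeta)$.

Put $r=\sqrt T$. All integrals below are over $[\sigma,\sigma+T]$. The process $-re^{-\tilde A/r}$ takes values in $[-r,0]$ and has drift at least $c\,\ell(\zeta)e^{-\tilde A/r}-C/r$. Hence
$$\mathbf E\int\ell(\zeta)e^{-\tilde A/r}\le Cr .$$

Next consider the bounded process $\tanh(\zeta_1/K_0)\cdot\max(-1,\min(1,\zeta_2/r))$. Jumps of $\zeta_2$ change it by $O(1/r)$, and so do all jumps made while $|\zeta_2|<1$. When $|\zeta_2|\ge1$, the drift of $\zeta_1$ has the sign of $\zeta_2$ and is bounded away from zero. By (F3), the process has drift at least $c\,\omega(\zeta_1)\mathbb I[|\zeta_2|\ge r]-C/r$. Hence
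$$\mathbf E\int\omega(\zeta_1)\,\mathbb I[|\zeta_2|\ge r]\le Cr .$$
When $|\zeta_2|<r$, we have $\omega(\zeta_1)\le C\ell(\zeta)e^{-\tilde A/r}+e^{-\eta r}$. Combining these bounds, and treating $\zeta_2$ in the same way, gives $\mathbf E\int\ell(\zeta)\le C\sqrt T$.

The sign $\theta$ changes at rate $O(\ell(\zeta))$. By (F3) and (F4), the bounded process $\tanh(h(\theta W_1)/K_0)$ therefore has drift at least $c\,\omega(W_1)-C\ell(\zeta)$. The same argument applies to $W_2$. So $\mathbf E\int\ell(W)\le C\sqrt T$.

These first-moment bounds hold from every stopping time. Expanding the $p$-th power as an integral over ordered times bounds the $p$-th moment by $p!\,(C\sqrt T)^p$. ∎

**Proof of Lemma 8.** The process $\tilde A$ is a submartingale. Let $D_t$ be the increment of its martingale part after $\sigma$. Jumps of $\zeta_1$ away from zero occur at a rate bounded below and change $\tilde A$ by at least a constant. Thus
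$$\mathbf ED_T=0,\qquad\mathbf ED_T^2\ge cT,\qquad\mathbf ED_T^4\le CT^2 .$$
Hölder's inequality gives $\mathbf E\max(D_T,0)\ge c\sqrt T$. The Paley–Zygmund inequality then gives $\mathbf P[D_T\ge c\sqrt T]\ge c$. By Doob's inequality, $\mathbf P[\inf_{t\le T}D_t\le-C\sqrt T]\le c/2$ for large $C$. The bounded difference $\tilde A-A$ is absorbed for large $T$. ∎

### A.3 Proofs related to the comparison process

**Proof of Proposition 11.** Let $\rho_t$ be the density of $Y_t$ conditional on the history of $\zeta$. In this proof $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$, and $\nabla$ denotes differences along the two unit coordinate vectors.

**Step 1: the density spreads.** A visit to $J$ translates $\rho$ by a unit vector. Between visits, $Y$ has a fixed bounded generator $\mathcal G$, and this generator preserves Lebesgue measure. Indeed:

- An up-move of $Y_i$ is a translation, at a rate independent of $Y_i$.
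- A down-move has rate $\bar o(Y_i)$ times a function of the other coordinate, and it preserves the measure $\bar o(v)\,dv=d\phi(v)$.
- Resampling preserves Lebesgue measure.

Hence $\partial_t\rho=\mathcal G^*\rho$ between visits, where $\mathcal G^*$ is also a Markov jump generator preserving Lebesgue measure. Its jumps include the two negative unit steps, at rates bounded below, and resampling at rate $1/R$.

Let $\Pi$ denote averaging over unit squares. Then
$$\frac d{dt}\|\rho\|^2\le-c\|\nabla\rho\|^2-\frac cR\|\rho-\Pi\rho\|^2 .$$
Nash's inequality on $\mathbb Z^2$ states that $\|f\|_{\ell^2}^4\le C\|\nabla f\|_{\ell^2}^2\|f\|_{\ell^1}^2$ (Carlen et al., 1987). It gives $\|\Pi\rho\|^4\le C\|\nabla\rho\|^2$. Since $\|\rho\|^2\le\|\rho_0\|^2=1/R$, we also have $\|\rho-\Pi\rho\|^4\le\|\rho-\Pi\rho\|^2/R$.

Thus $\frac d{dt}\|\rho\|^2\le-c\|\rho\|^4$. For every history of $\zeta$, it follows that
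$$\|\rho_t\|^2\le C/t,\qquad\int_t^\infty\|\nabla\rho\|^2\le C/t .\tag{6}$$

**Step 2: $\psi$ changes slowly.** Away from the hyperplanes of Lemma 6, the function $\psi$ is linear over the range of a jump. Therefore
$$|\mathcal L\psi(Y,\zeta)|\le C\big(\ell(\zeta)+1/R+\mathbb I[Y\in\mathcal N(\zeta)]\big),\tag{7}$$
where $\mathcal N(\zeta)$ is a union of at most $C$ strips of width at most $C$.

For each strip, choose a coordinate direction at an angle of at least $45^\circ$ to it. Telescoping $\rho^2$ along unit steps in that direction gives $\int_{\mathcal N}\rho^2\le C\|\rho\|\,\|\nabla\rho\|$. For $M\ge2$, the Cauchy–Schwarz inequality then gives
$$\int_{\mathcal N\cap\{\psi\le MR\}}\rho\le C\sqrt{MR}\,\big(\|\rho\|\,\|\nabla\rho\|\big)^{1/2}.$$
By (6) and Hölder's inequality, the integral of $(\|\rho\|\,\|\nabla\rho\|)^{1/2}$ over $[t,2t]$ is at most $Ct^{1/4}$.

Write $\psi_t=\psi(Y_t,\zeta_t)$, and let $\tau_M$ be the first time that $\psi_t>MR$. Summing over dyadic intervals, and using (7), Lemma 7 and (F1), we obtain
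$$\mathbf E\sup_{t\le T\wedge\tau_M}|\psi_t-\psi_0|\le C\sqrt{MR}\;T^{1/4}\qquad(1\le T\le2R^2).$$
Here $C$ does not depend on $M$. Since $\psi_0=R+O(\sqrt R)$, it follows for $M\ge4$ and fixed $\delta\in(0,\frac12]$ that
$$\mathbf P[\tau_M\le2R^2]\le C/\sqrt M,\qquad\mathbf P[\mathcal S]\ge1-C\delta^{1/4},\tag{8}$$
where $\mathcal S$ is the event that $\psi_t\ge R/2$ on $[0,\delta R^2]$.

**Step 3: choice of constants.** By Lemma 8 and (8), we can fix $\delta$ so that the event $\mathcal S\cap\{A_{\delta R^2}\ge c_1\sqrt\delta R\}$ has probability at least $c_1/2$. For $t\in[R^2,2R^2]$, let
$$\mathcal C_t=\big\{A\ge c_1\sqrt\delta R/2\text{ on }[\delta R^2,t],\ \ A_t\ge KR\big\}.$$

Apply Lemma 8 on $2j$ consecutive intervals of length $R^2/j$, starting at time $\delta R^2$. If $j$ is a large constant, depending on $\delta$ and $K$, success on all of them implies every $\mathcal C_t$. Hence $\mathbf P[\mathcal S\cap\mathcal C_t]\ge2a$ for a constant $a>0$. By (8), we can fix $M$ with $\mathbf P[\tau_M\le2R^2]\le a$.

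On $\mathcal S\cap\mathcal C_t$ we have $|Y|+|\zeta|\ge\varepsilon R$ throughout $[0,t]$, for a constant $\varepsilon>0$. It therefore suffices to derive a contradiction, for a small constant $\alpha>0$, from the assumption that
$$\mathbf P\big[\mathcal S\cap\mathcal C_t\cap\{(Y_t,\zeta_t)\in\text{core}\}\big]\le\alpha^2\quad\text{for all }t\in[R^2,2R^2].\tag{9}$$

**Step 4: an upper bound on entropy production.** For $t\ge\delta R^2$, let $\tilde\rho_t\le\rho_t$ be the density of $Y_t$ on the event $\mathcal S$, again conditional on the history of $\zeta$. It evolves in the same way as $\rho_t$. Set
$$F_t=\log\frac{\alpha+R^2\tilde\rho_t}{1+R^2\tilde\rho_t},\qquad\xi=\log(1/\alpha),$$
so that $|F_t|\le\xi$.

Choose a square $B$ of side comparable to $R$, made of unit squares, which contains both $\{Z:\psi\le MR\}$ and the core whenever $A\le MR$. Let $\chi=\chi_0(\psi/R)$. Here $\chi_0\ge0$ is smooth and compactly supported, and is chosen so that $\chi=1$ on $B$ whenever $A\le MR$. By (7),
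$$\int|\mathcal L\chi|\,dZ\le C(1+R\,\ell(\zeta)).\tag{10}$$

Since $e^F$ is a concave function of $\tilde\rho$, between visits we have $\partial_tF\ge e^{-F}\mathcal G^*e^F$. Therefore
$$\frac d{dt}\int\chi F\ge\int(\mathcal G\chi)F+\mathcal B_t,$$
where
$$\mathcal B_t=\int\chi(Z)\int\big(e^\Delta-1-\Delta\big)\,k^*(Z,dZ')\,dZ\ \ge0 .$$
Here $k^*$ is the jump kernel of $\mathcal G^*$, and $\Delta=F(Z')-F(Z)$.

At a visit, $F$ is translated. After a change of variables, the jump of $\int\chi F$ is the integral of $F$ against the jump of $\chi$. So $\int\chi F$ has total drift at least $\int(\mathcal L\chi)F+\mathcal B_t$. Since $|\int\chi F|\le CR^2\xi$, inequality (10) and Lemma 7 give
$$\mathbf E\int_{R^2}^{2R^2}\mathcal B_t\,dt\le CR^2\xi .\tag{11}$$
The constants in this step and the next do not depend on $\alpha$.

**Step 5: a lower bound on entropy production.** Fix $t\in[R^2,2R^2]$. By Step 3, with probability at least $a/2$, the event $\mathcal C_t$ holds and $\tilde\rho_t$ gives mass at least $a/2$ to $\{\psi\le MR\}$. In that case $KR\le A_t\le MR$. For small $\alpha$, assumption (9) and Markov's inequality show that, with probability at least $a/4$, the core also has mass at most $\alpha^{3/2}$. We work on this event.

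The set $B\cap\{\tilde\rho_t\ge c/R^2\}$ has mass at least $a/4$ when $c$ is small. By (6), its area is at least $cR^2$. On this set, $F\ge-C$.

The core has area at least $cR^2$, by Lemma 5. The part of it where $R^2\tilde\rho_t>\alpha$ has area at most $\sqrt\alpha R^2$. On the rest, $F\le\log(2\alpha)$. For small $\alpha$, it follows that
$$\int_B\int_B|F(Z)-F(Z')|\ge cR^4\xi .$$

Join $Z$ to the unit square of $Z'$ by horizontal and then vertical unit steps. This bounds the left side by
$$CR^3\int_B|\nabla F|+CR^2\iint|F(Z)-F(Z')| .$$
The first integral uses only steps within $B$, and the second is over pairs in the same unit square of $B$.

For $0<d\le1$ we have $|\Delta|\le d+C(e^\Delta-1-\Delta)/d$. Apply this with $d=r/R$ to the first integral and with $d=1$ to the second, where $1\le r\le R$. We obtain
$$\xi\le C(r+\mathcal B_t/r).$$
The choice $r=\xi/(2C)$ is allowed for small $\alpha$ and large $R$, and it gives $\mathcal B_t\ge c\xi^2$.

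Thus $\mathbf E\mathcal B_t\ge c\xi^2$ for every $t\in[R^2,2R^2]$. This contradicts (11) when $\alpha$ is a small enough constant. ∎

### A.4 Proofs related to the coupling

We construct $\zeta$, $Y$ and a *steered* version of $X$ on one probability space. Until the last step of this section, $X$ denotes the steered version. Put $e=X-Y$.

The two processes share their visits to $J$. All up-move rates are at least some $c_*>0$, so for each coordinate we split off a common stream of up-moves of rate $c_*$. The remaining moves of each type are made jointly at the smaller of the two rates, and by one process alone at the residual rate.

Given a predictable rate $0\le\lambda_t\le\lambda_0\le c_*/2$, we make the following *corrections*.

- While $e_i\ge1$, the process $X$ skips each event of the $i$-th common stream with probability $\lambda_t/c_*$.
- While $e_i\le-1$, the process $X$ makes additional up-moves of coordinate $i$ at rate $\lambda_t$.

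The law of $(Y,\zeta)$ is unaffected. Each correction decreases $|e|$ by $1+O(\ell(X))$.

Let $d_i$ be the indicator that exactly one of $X_i,Y_i$ is positive, and set
$$\beta=\ell(X)+\ell(Y)+d_1+d_2+1/R .$$
Apart from corrections, unshared moves occur at rate $O(\beta)$, and shared moves change $e$ by $O(\beta)$. Hence there is an increasing process $N$, with bounded jumps and drift $O(\beta)$, such that
$$|e_\tau|+\#\{\text{corrections in }(\sigma,\tau]\}\le|e_\sigma|+N_\tau-N_\sigma\tag{12}$$
for all stopping times $\sigma\le\tau$. The martingale part of $N$ has bounded jumps and predictable variation $O(\int\beta)$. Burkholder's (1973) form of Rosenthal's inequality therefore gives
$$\|N_\tau-N_\sigma\|_p\le C_p\Big(1+\Big\|\int_\sigma^\tau\beta\Big\|_p\Big).\tag{13}$$

The constants in the next two lemmas do not depend on the choice of $\lambda_t$.

**Lemma 15.** *Fix $C_0$ and a stopping time $\sigma$. Consider the window that starts at $\sigma$ and has length $\min(R,C_0(1+A_\sigma))$. The time that a coordinate of $X$ or $Y$ spends in any given unit interval during this window is tame. Moreover, over this window, $\|\int\beta\|_p\le C_p(1+|e_\sigma|)$.*

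**Proof.** The claim is trivial if $|\zeta_\sigma|$ is bounded, so assume it is large. We use one observation repeatedly. Suppose that $\mathcal LV\ge c-a_t$ on a random interval, where $a_t\ge0$ and $\int a_t\,dt$ is tame. By (F1) and (F2), for every stopping time $\tau$ in the interval there is a tame $\Gamma$ such that, until the interval ends,
$$V_{\tau+t}\ge V_\tau+ct/2-\Gamma .\tag{14}$$
Taking $\tau$ to be a first entrance time shows that the time spent by $V$ in a unit interval is tame. Summing over unit intervals shows that $\int\omega(V)$ is tame.

**Step 1: a short window.** We first treat a window of length at most $\min(R,g|\zeta_\sigma|/8)$. Assume that $\zeta_2\ge|\zeta_\sigma|/2$ at time $\sigma$. The other three cases differ only in indices and signs.

The probability that $\zeta_2$ falls to $|\zeta_\sigma|/4$ within the window is at most $e^{-c|\zeta_\sigma|}$. All our integrands are bounded, so we may end the window at that moment, at a tame cost. Before it, $\mathcal L\zeta_1\ge c$.

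Split the window at the first time that $\zeta_1>0$. Let $\vartheta=-1$ on the first part and $\vartheta=1$ on the second. By (14) for $\zeta_1$, the integral $\int(\ell(\zeta)+|\theta-\vartheta|)$ is tame.

By (F4), inequality (14) now applies on each part to $h(\vartheta W_1)$ and $h(-\vartheta W_2)$, for $W=X,Y$. This proves the claim about unit intervals. It also shows that $\int(\ell(X)+\ell(Y))$ is tame.

For each of the two parts and each $i$, let $\tau$ be the first time in that part with $d_i=1$. At that time $|X_i|,|Y_i|\le|e_\tau|$. By (14), the integral of $d_i$ over the part is at most $C(|e_\tau|+\Gamma)$, with $\Gamma$ tame.

Arrange these four stopping times as $\tau_1\le\dots\le\tau_4$, replacing any that does not occur by the end of the window. Let $\tau_5$ be the end of the window. Then
$$\Big\|\int_\sigma^{\tau_k}\beta\Big\|_p\le C\Big(1+\sum_{l<k}\|e_{\tau_l}\|_p\Big).$$
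Together with (12) and (13), induction on $k\le5$ gives the claimed bound.

**Step 2: the full window.** Divide the full window into a bounded number of pieces of length at most $g|\zeta_\sigma|/16$. By Lemma 7 and (F1), the probability that $|\zeta|$ falls below $|\zeta_\sigma|/2$ in the window is $O(|\zeta_\sigma|^{-p})$ for every $p$. This event therefore makes a tame contribution. Apply Step 1 to each piece that begins before such a fall, and use (12) and (13) to bound $e$ at the start of the next piece. ∎

**Lemma 16.** *For every $\varepsilon>0$ there is $\varepsilon'\in(0,1)$ such that the following holds for large $R$. If $|Y_\sigma|+|\zeta_\sigma|\ge\varepsilon R$ and $|e_\sigma|\le R^{3/4}$, then*
$$\Big\|\int_\sigma^{\sigma+\varepsilon'R}\beta\Big\|_p\le C_p(1+|e_\sigma|).$$

**Proof.** If $|\zeta_\sigma|\ge\varepsilon R/3$, this follows from Lemma 15. Otherwise one coordinate of $Y_\sigma$ has absolute value at least $\varepsilon R/3$. We treat the case where it is the second; the other is symmetric.

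For small $\varepsilon'$, both $X_2$ and $Y_2$ remain on the same side of zero, at distance at least $\varepsilon R/6$, except with probability $e^{-cR}$. As before, we may end the window if this fails. Until then, $U'(X_2)=U'(Y_2)=a$ is constant, with $|a|\ge1$.

Apply (4), Lemma 7, (F1) and (F2), together with $|S|\le A$. For each stopping time $\tau$ in the window, we obtain a tame $\Gamma$ such that, for $W=X,Y$,
$$\mathrm{sgn}(a)\big(W_1(\tau+t)-W_1(\tau)\big)\ge\nu t/2-2A_\tau-\Gamma .\tag{15}$$

Let $\tau$ be the first entrance of $W_1$ into a given unit interval, and let $C_0=4/\nu$. By (15), there is no visit to this interval after time $\tau+C_0(1+A_\tau)+C\Gamma$. Lemma 15 covers the period up to $\tau+C_0(1+A_\tau)$, and the remaining period has tame length. So the time spent in each unit interval is tame, and hence so is $\int(\ell(X)+\ell(Y))$.

Now let $\tau$ be the first time with $d_1=1$, or the end of the window if there is none. By (12) and (13), $\|e_\tau\|_p\le|e_\sigma|+C$. By (15), we have $d_1=0$ after time $\tau+C_0(1+A_\tau)+C(|e_\tau|+\Gamma)$. One more application of Lemma 15 completes the proof. ∎

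**Proof of Proposition 12.** Let $\tau_*$ be the first time that $|Y|+|\zeta|<\varepsilon R$. Cover $[0,2R^2]$ by $O(R)$ blocks with endpoints $t_k=k\varepsilon'R$.

Set $a_k=1+|e_{t_k}|$ if $t_k<\tau_*$ and $1+|e|\le R^{3/4}$ throughout $[0,t_k]$. Otherwise set $a_k=0$. In block $k$, steer at rate
$$\lambda=\kappa a_k/R,$$
where $\kappa$ is a constant chosen below. For large $R$ we have $\lambda\le\kappa R^{-1/4}\le\lambda_0$.

**Step 1: the error contracts.** Suppose that $a_k>0$. By Lemma 16, (12) and (13), the supremum of $1+|e|$ over the block has conditional $L^p$ norm at most $C_pa_k$. The same holds for the number of corrections in the block. These constants do not depend on $\kappa$.

Let $\tau$ be the first time in the block with $|e|\le2$. Before $\tau$, corrections occur at rate at least $\lambda$. Hence the conditional probability that there is no such time is at most $Ca_k/(\lambda\varepsilon'R)\le C/\kappa$. By the Cauchy–Schwarz inequality, this event contributes at most $C\kappa^{-1/2}a_k^2$ to the conditional mean of $a_{k+1}^2$.

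If $\tau$ exists and $\tau\ge\tau_*$, then $a_{k+1}=0$. If $\tau<\tau_*$, Lemma 16 applied at $\tau$ bounds the contribution by a constant. For large $\kappa$, we conclude that
$$\mathbf Ea_{k+1}^2\le\tfrac12\mathbf Ea_k^2+C .$$
Since $a_0\le1+\sqrt R$, it follows that
$$\sum_k\mathbf Ea_k^2\le CR .\tag{16}$$

By Markov's inequality in each block, the probability that $1+|e|$ exceeds $R^{3/4}$ before time $\tau_*\wedge2R^2$ is at most $CR/R^{3/2}$. For large $R$, the steered process therefore satisfies the conclusion of the proposition with probability at least $c/2$.

**Step 2: removing the steering.** Let $\mathbf P'$ and $\mathbf P$ be the laws on $[0,t]$ of the steered and the original process $(X,\zeta)$. They have the same initial state and the same possible jumps. Their rates differ only for up-moves, by at most $\lambda$, and the original rates of those moves are at least $c_*$.

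By Girsanov's formula for point processes, changing a rate from $r$ to $r'$ costs relative entropy at rate
$$r'\log(r'/r)-r'+r\le(r'-r)^2/r .$$
Conditioning the steered rates on the past of $(X,\zeta)$ alone can only lower the mean of this bound, by convexity. By (16),
$$\mathrm{KL}(\mathbf P'\,\|\,\mathbf P)\le C\,\mathbf E\int_0^{2R^2}\lambda^2\le\frac{C\kappa^2}R\sum_k\mathbf Ea_k^2\le C .$$

Every event $\mathcal E$ satisfies
$$\mathrm{KL}(\mathbf P'\,\|\,\mathbf P)\ge\mathbf P'[\mathcal E]\log\frac1{\mathbf P[\mathcal E]}-\log2 .$$
Hence $\mathbf P'[\mathcal E]\ge c/2$ implies $\mathbf P[\mathcal E]\ge\exp(-2(C+\log2)/c)$. This is the required constant $c'$. ∎
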